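# Irreducibility and supercongruences for sums involving Delannoy numbers and Schröder numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_n(x)$ and $s_n(x)$ be the Delannoy and little Schröder polynomials, and put
$$A_n(x)=\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x).$$
Z.-W. Sun proved that $A_n(x)/n\in\mathbb Z[x(x+1)]$ and determined $A_p(x)$ modulo $p^3$ for odd primes $p$. We show that $A_n(x)/n$ is irreducible in $\mathbb Z[x]$ for every $n\ge2$, which settles a conjecture of Sun. For any prime $p>3$, any multiple $N$ of $p$ and any $p$-adic integer $x$, we determine $A_N(x)$ $p$-adically modulo $N^4$. For $N=p$ we give an expansion to every order. As an application we prove Sun's conjectural congruence modulo $p^4$ for a sum of generalized central trinomial coefficients and Motzkin numbers.

*2020 Mathematics Subject Classification.* Primary 11A07, 11R09; Secondary 05A10, 11B65, 33C45.

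*Keywords.* Congruence, irreducible polynomial, Delannoy number, Schröder number, Turán determinant.

## 1. Introduction

The central Delannoy numbers $D_n$ and the little Schröder numbers $s_n$ are the values at $x=1$ of
$$D_n(x)=\sum_{k=0}^n\binom nk^2x^k(x+1)^{n-k}=\sum_{k=0}^n\binom nk\binom{n+k}kx^k\qquad(n\ge0)\tag{1.1}$$
and
$$s_n(x)=\sum_{k=1}^n\frac1n\binom nk\binom n{k-1}x^{k-1}(x+1)^{n-k}\qquad(n\ge1).$$
Here $D_n(x)=P_n(2x+1)$, where $P_n$ is the Legendre polynomial. For convenience we set $s_0(x)=1$.

Z.-W. Sun [S18, Theorem 1.1] proved that
$$A_n(x):=\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)=nW_n(x(x+1)),$$
where
$$W_n(y)=\sum_{j=0}^{n-1}\frac{(n+j+1)!\,(2j)!}{n(n+1)\,(n-1-j)!\,j!^2\,(j+1)!^2}\,y^j\in\mathbb Z[y].\tag{1.2}$$
For odd primes $p$ and $p$-adic integers $x$ he also evaluated $A_p(x)$ modulo $p^3$. In particular,
$$A_p(x)\equiv0\pmod{p^2}\quad\text{if }x\not\equiv0,-1\pmod p.\tag{1.3}$$
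Related sums were treated by J.-C. Liu [L] and by C.-B. Jia and J.-Q. Huang [JH].

Sun [S18, Conjecture 4.1] conjectured that $W_n$ is irreducible for all $n>1$. The other polynomials in that conjecture are constant multiples of $P_n'(2x+1)$, with the factor $2x+1$ removed when $n$ is even. In 2026 Z. Deng [D] proved Stieltjes' irreducibility conjecture for $P_n$, and K.-H. Nguyen-Dang [N] proved its analogue for $P_n'$. Our first theorem settles the remaining part of Sun's conjecture in a stronger form.

**Theorem 1.1.** *For every integer $n\ge2$, the polynomial $W_n(y)$ is irreducible in $\mathbb Z[y]$. Moreover,*
$$\frac1n\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)$$
*is irreducible in $\mathbb Z[x]$.*

*Remark 1.1.* By Lemma 2.1, the theorem says that the Turán determinant $P_n(t)^2-P_{n-1}(t)P_{n+1}(t)$, divided by $1-t^2$, is irreducible over $\mathbb Q$.

Our proof shares its basic plan with [D] and [N]. An archimedean lower bound is compared with $p$-adic upper bounds coming from Legendre functions of the second kind, and primes above about $n/2$ are treated separately. Those papers estimate the resultant of two hypothetical factors, using the fact that all zeros are real. In general $W_n$ has non-real zeros, and we estimate instead a normalized value of $D_n$ at a zero. Newton polygons at primes near $n$ are a classical tool for Legendre polynomials (cf. [W]).

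To state the second theorem, define
$$F_n(x)=\sum_{k=0}^n\binom nk\binom{n+k-1}kx^k$$
and
$$Q_n(x;U,V)=\frac{n\left((2n+1)\left(xU^2-(x+1)V^2\right)-UV\right)}{(n+1)x(x+1)}.$$
All congruences below are $p$-adic, so factors of the modulus prime to $p$ may be ignored. In particular, the modulus $N^4/3$ means $N^4$ when $p>3$.

**Theorem 1.2.** *Let $p$ be an odd prime, let $N=np$ with $n\in\mathbb Z^+$, and let $p^r$ be the highest power of $p$ dividing $N$. Let $x\ne0,-1$ be an integer of a finite unramified extension of $\mathbb Q_p$.*

(i) *If $x\not\equiv0,-1\pmod p$, then*
$$A_N(x)\equiv Q_N\big(x;\Phi(x),(-1)^n\Phi(-1-x)\big)\pmod{N^4/3},\tag{1.4}$$
*where*
$$\Phi(x)=F_n(x^p)\Bigg(1-\frac{N^2}{1+x^{p^r}}\sum_{\substack{0<k<p^r\\ p\nmid k}}\frac{(-x)^k}{k^2}\Bigg).$$

(ii) *If $x\equiv0\pmod p$, then*
$$A_N(x)=A_N(-1-x)\equiv Q_N\big(x;1-N^2\operatorname{Li}_2(-x),N\log(1+x)\big)\pmod{N^4},\tag{1.5}$$
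*where $\operatorname{Li}_2(x)=\sum_{k\ge1}x^k/k^2$.*

(iii) *We have $A_p(x)=Q_p(x;F_p(x),-F_p(-1-x))$, and*
$$F_p(x)=1+\binom{2p-1}px^p+\sum_{m\ge1}(-p^2)^m\sum_{0<k_1<\dots<k_m<p}\frac{(-x)^{k_m}}{(k_1\cdots k_m)^2}.\tag{1.6}$$

*Remark 1.2.* Since $A_N(0)=A_N(-1)=N$, every $p$-adic integer $x$ is covered. The case $N=p$, reduced modulo $p^3$, is [S18, Theorem 1.1(ii)]. The sum in $\Phi$, divided by $1+x^{p^r}$, is the usual approximation to Coleman's modified $p$-adic dilogarithm [C]. Congruences between the indices $np$ and $n$ for central trinomial coefficients appear in [PS].

The next result extends (1.3), which is its case $n=1$, and gains two powers of $p$ over [S18, (1.12)].

**Corollary 1.1.** *Let $p$ be an odd prime. For any $n\in\mathbb Z^+$ and any $x\in\mathbb Z_p$ with $x\not\equiv0,-1\pmod p$, we have*
$$\sum_{k=0}^{np-1}D_k(x)s_{k+1}(x)\equiv pn(1-n)D_n(x)s_{n-1}(x)\pmod{(np)^2}.\tag{1.7}$$
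*If $p>3$ and $q=(2^{p-1}-1)/p$, then*
$$\begin{aligned}\sum_{k=0}^{p-1}D_ks_{k+1}\equiv{}&2p^2(1-3q)-p^3(q^2+2q+2)\\&+p^4\Big(2q^3-3q^2+2q+2-\frac54B_{p-3}\Big)\pmod{p^5},\end{aligned}\tag{1.8}$$
*where $B_{p-3}$ is the Bernoulli number.*

We prove Theorem 1.1 in Section 2, and Theorem 1.2 and Corollary 1.1 in Section 3. Section 4 gives the application to trinomial coefficients and Motzkin numbers, and Section 5 states two open problems.

## 2. Proof of Theorem 1.1

Write $t=2x+1$ and $y=x(x+1)$, so that $t^2=4y+1$. In this section $D_k$ and $s_k$ abbreviate $D_k(x)$ and $s_k(x)$. We shall use Legendre's recurrence
$$(k+1)D_{k+1}=(2k+1)tD_k-kD_{k-1}.\tag{2.1}$$
Put $\Delta_n=D_n^2-D_{n-1}D_{n+1}$ and $E_n(x)=(-1)^nF_n(-1-x)$.

**Lemma 2.1.** *For any $n\in\mathbb Z^+$ we have*
$$\Delta_n=-2yW_n(y)\quad\text{and}\quad A_n(x)=Q_n(x;F_n(x),E_n(x)).$$

*Proof.* By [S18, Lemma 2.1], $D_{k+1}-D_{k-1}=2(2k+1)ys_k$ for $k\ge1$. Together with (2.1), this gives
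$$D_{k+1}-tD_k=2kys_k,\qquad tD_k-D_{k-1}=2(k+1)ys_k.\tag{2.2}$$
It also follows from (2.1) that
$$(k+1)\Delta_k=(k+1)D_k^2-(2k+1)tD_kD_{k-1}+kD_{k-1}^2\tag{2.3}$$
and
$$(k-1)\Delta_{k-1}=kD_k^2-(2k-1)tD_kD_{k-1}+(k-1)D_{k-1}^2,$$
where the last left-hand side is read as $0$ for $k=1$. Hence
$$k\Delta_k-(k-1)\Delta_{k-1}=D_{k-1}(D_{k+1}-2tD_k+D_{k-1})=-2yD_{k-1}s_k.$$
Summing over $k=1,\dots,n$ yields the first identity.

By (1.1) we have $2F_n=D_n+D_{n-1}$. Since $D_k(-1-x)=(-1)^kD_k(x)$, we also have $2E_n=D_n-D_{n-1}$. Substituting $D_n=F_n+E_n$ and $D_{n-1}=F_n-E_n$ in (2.3) gives the second identity. ∎

The polynomials $W_2=2y+1$ and $W_3=10y^2+5y+1$ are irreducible. **In Lemmas 2.2–2.5 we assume that $n\ge4$ and that $W_n$ is reducible over $\mathbb Q$.** Then $W_n$ has a zero $\alpha$ of degree $d\le(n-1)/2$.

Since $W_n(0)=1$, the number $z=1/\alpha$ is an algebraic integer. Choose $\xi$ with $\xi(\xi+1)=\alpha$. By Lemma 2.1,
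$$D_{n-1}(\xi)D_{n+1}(\xi)=D_n(\xi)^2.\tag{2.4}$$
For a prime $p$, we let $v$ denote any valuation of $\overline{\mathbb Q}$ with $v(p)=1$. Its finite values on $\mathbb Q(\alpha)$ have denominators at most $d$.

Recall that $P_{2k}(0)=(-1)^k\binom{2k}k/4^k$ and $P_{2k+1}(0)=0$. In particular, $W_n(-1/4)\ne0$.

**Lemma 2.2.** (i) *If $n$ is odd, then $d$ is even.*

(ii) *Let $p$ be a prime with $(n+1)/2<p\le n$. Then $v(4\alpha+1)\le0$. If $p<n$, then also $d\le n-1-p$ and*
$$W_n(y)\equiv(4y+1)^pW_{n-p}(y)\pmod p.$$

(iii) *Let $p$ be a prime with $n+2\le p\le2n-3$, and put $m=(2n+1-p)/2$. Over $\mathbb Q_p$, the polynomial $W_n$ is the product of two irreducible polynomials of degrees $m-1$ and $m+1$ and a polynomial of degree $p-n-2$. Consequently $d\le p-n-2$ or $d\ge m-1$.*

*Proof.* (i) It suffices to show that $W_n$ has no real zero for odd $n$. For $y\ge0$ this is clear from (1.2). For $-1/4\le y<0$ we have $-1<t<1$, and then $\Delta_n>0$ by Turán's inequality [Sz].

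For $y<-1/4$ the number $\theta=t/\sqrt{t^2-1}$ is real, and Laplace's integral reads
$$P_k(t)=\frac{(\sqrt{t^2-1})^k}\pi\int_0^\pi(\theta+\cos\phi)^k\,d\phi.$$
The Cauchy–Schwarz inequality for the nonnegative weight $(\theta+\cos\phi)^{n-1}$ is strict for the functions $1$ and $\theta+\cos\phi$. Thus $\Delta_n\ne0$.

(ii) Lucas' theorem and (1.1) give
$$P_{p+j}(t)\equiv t^pP_j(t)\quad(0\le j<p),\qquad P_{p-1}(t)\equiv1\pmod p.\tag{2.5}$$
Write $r=n-p$, so that $0\le r\le p-2$. Write $\Delta_n=\sum_ja_j\tau^j$ with $\tau=t^2=4y+1$. The constant term $a_0$ is $P_n(0)^2$ or $-P_{n-1}(0)P_{n+1}(0)$.

Suppose that $r\ge1$. By (2.5), $\Delta_n\equiv\tau^p\Delta_r\pmod p$, which is the asserted congruence. It shows that $v(a_j)\ge1$ for $j<p$. The formula for $P_{2k}(0)$ gives $v(a_0)=2$ and $v(a_p)=0$. In each of $P_{n-1},P_n,P_{n+1}$, the coefficients of $1,t,\dots,t^{p-1}$ are divisible by $p$. Hence $v(a_j)\ge2$ for $2j<p$.

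Thus the Newton polygon begins with the segment from $(0,2)$ to $(p,0)$. Exactly $p$ zeros $\tau$ have positive valuation, and that valuation is $2/p$. Since $d<p$, no conjugate of $4\alpha+1$ is among them. Therefore $v(4\alpha+1)\le0$ and $d\le n-1-p$.

If $r=0$, then $\Delta_n\equiv\tau^p-\tau^{(p+1)/2}\pmod p$ and $v(a_0)=1$. A zero of positive valuation now has valuation $2/(p+1)$, whose denominator $(n+1)/2$ exceeds $d$. So again $v(4\alpha+1)\le0$.

(iii) By (1.2), the coefficient of $y^j$ has valuation $0$ for $j\le n-1-2m$, valuation $1$ for $n-2m\le j\le n-m$, and valuation $2$ for $j>n-m$. The Newton polygon therefore has a horizontal part of length $n-1-2m=p-n-2$. This is followed by two edges of height $1$ and lengths $m+1$ and $m-1$, each of which gives an irreducible factor. ∎

**Lemma 2.3.** *We have $n\ge22$.*

*Proof.* Lemma 2.2(ii) with $p=n-1$ excludes $n=4,6,8,12,14,18,20$. With $p=n-2$ it forces $d=1$ for $n=7,9,13,15,19,21$, contrary to part (i).

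For $n=5$, part (i) gives $d=2$, whereas the irreducible factors over $\mathbb Q_7$ have degrees $1$ and $3$. For $n=11,17$, part (ii) with $p=n-4$ gives $d\le3$, whereas part (iii) with $p=n+2$ gives $d\ge4$.

Finally let $n=10$ or $16$. Part (ii) with $p=n-3$ and part (iii) with $p=n+3$ give $d=1$, so $z\in\mathbb Z$. For $p=n-3$, part (ii) gives $z\not\equiv-4\pmod p$ and
$$(z+4)^p(z^2+5z+10)\equiv0\pmod p.$$
This is impossible, because $-15$ is a quadratic nonresidue modulo $7$ and modulo $13$. ∎

Since $D_n(x)^2$ is a polynomial in $y$, the number
$$\beta=z^nD_n(\xi)^2$$
lies in $\mathbb Q(\alpha)$. Define
$$\Lambda=2^{\lfloor\log_2(2n+2d)\rfloor}\prod_{3\le p\le(n+1)/2}p^{\lfloor\log_pn\rfloor},$$
where the product is over primes.

**Lemma 2.4.** *We have $\beta\ne0$, and $\Lambda^2z^{2d}/\beta$ is an algebraic integer.*

*Proof.* Put
$$G_k(x)=\int_{-1}^0\frac{D_k(x)-D_k(s)}{x-s}\,ds.$$
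The denominators of the coefficients of $G_k$ divide $\operatorname{lcm}(1,\dots,k)$. We have $G_0=0$ and $G_1=2$. Since $\int_{-1}^0D_k(s)\,ds=0$ for $k\ge1$, the $G_k$ satisfy (2.1) for $k\ge1$. By induction,
$$k(D_{k-1}G_k-D_kG_{k-1})=2\qquad(k\ge1).\tag{2.6}$$

Fix a prime $p$ and a valuation $v$. Put $\delta=v(z)/2\ge0$ and $\mu_k=v(D_k(\xi))+k\delta$. Then $v(\beta)=2\mu_n$, so we must prove
$$\mu_n\le v(\Lambda)+2d\delta.\tag{2.7}$$
By (2.4), $\mu_{n-1}+\mu_{n+1}=2\mu_n$. Hence
$$\mu_n=\min\{\mu_{k-1},\mu_k\}\quad\text{for some }k\in\{n,n+1\}.\tag{2.8}$$

*Case 1: $\delta=0$.* Here $v(\xi)=0$, and (2.6) gives
$$\min\{\mu_{k-1},\mu_k\}\le v(2)+\lfloor\log_pk\rfloor-v(k)\qquad(k\ge1).\tag{2.9}$$
For $k\in\{n,n+1\}$ the right side is at most $v(2)+\lfloor\log_pn\rfloor$. This proves (2.7) unless $(n+1)/2<p\le n$.

For such a prime, $2\xi+1$ is a unit by Lemma 2.2(ii). If $p=n$, then $\mu_n=0$ by (2.5). If $p<n$ and $\mu_n>0$, then (2.8) and (2.5) give $\min\{\mu_{k-1},\mu_k\}>0$ for some $k\in\{n-p,n-p+1\}$. This contradicts (2.9), since $1\le k<p$. So (2.7) holds.

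*Case 2: $\delta>0$.* Here $v(\xi)=-\delta$ and $\delta\ge1/(2d)$. Consider the formal series
$$R_k(x)=\sum_{j\ge0}x^{-j-1}\int_{-1}^0s^jD_k(s)\,ds=D_k(x)R_0(x)-G_k(x).$$
The terms with $j<k$ vanish by orthogonality. The denominator of the $j$th integral divides $\operatorname{lcm}(1,\dots,k+j+1)$. Thus the series converges $p$-adically at $\xi$, and
$$v(R_k(\xi))\ge\min_{j\ge0}\big\{(k+1+j)\delta-\lfloor\log_p(2k+1+j)\rfloor\big\}.$$
By (2.6), $k(D_kR_{k-1}-D_{k-1}R_k)=2$. Evaluating at $\xi$ and using (2.8), we obtain
$$\mu_n\le v(2)+\max_{j\ge0}\big\{\lfloor\log_p(2n+1+j)\rfloor-j\delta\big\}.\tag{2.10}$$

Put $h=v(\Lambda)-v(2)$. We claim that $p^{h+2}>2n+2d$. For $p=2$ this follows from the definition of $\Lambda$. For odd $p\le(n+1)/2$ we have $p^{h+2}>3n>2n+2d$. For larger $p$ we have $p^2>(n+1)^2/4>3n$.

Given $j\ge0$, let $i=\lfloor j/(2d)\rfloor$. Then $i\le j\delta$, and
$$2n+1+j\le(i+1)(2n+2d)<p^{h+2+i}.$$
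So the maximum in (2.10) is at most $h+1$. Therefore $\mu_n\le v(\Lambda)+1\le v(\Lambda)+2d\delta$. ∎

**Lemma 2.5.** *Under every complex embedding of $\mathbb Q(\alpha)$,*
$$|\beta|\ge\frac{|z|^{2d}}{2n}\,(|z+4|+4)^{n-1-2d}.$$

*Proof.* Choose $\lambda$ with $\lambda^2=z$ so that $b=\lambda(2\xi+1)$ has nonnegative real part. Then $b^2=z+4$. For $\rho=|b+2|$ we have
$$\rho^2\ge|z|\quad\text{and}\quad\rho^2\ge|z+4|+4.\tag{2.11}$$
The numbers $u_k=\lambda^kD_k(\xi)$ satisfy $u_n^2=\beta=u_{n-1}u_{n+1}$ and
$$(k+1)u_{k+1}=(2k+1)bu_k-kzu_{k-1}.$$

We use Heine's integrals $J_k=\int_0^\infty g^{-k-1}\,d\phi$, where $g=b+2\cosh\phi$. Integrating the identity
$$\frac d{d\phi}\frac{2\sinh\phi}{g^{k+1}}=-\frac k{g^k}+\frac{(2k+1)b}{g^{k+1}}-\frac{(k+1)z}{g^{k+2}}$$
gives $bJ_0-zJ_1=1$, and $(k+1)zJ_{k+1}=(2k+1)bJ_k-kJ_{k-1}$ for $k\ge1$. By induction,
$$k(u_kJ_{k-1}-zu_{k-1}J_k)=1\qquad(k\ge1).\tag{2.12}$$

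Let $I_m=\int_0^{\pi/2}\cos^m\phi\,d\phi$. These numbers decrease, and $I_m^2\le I_mI_{m-1}=\pi/(2m)$. Since $|g|^2\ge\rho^2+4\sinh^2\phi$, the substitution $\sigma=2\sinh\phi$ gives
$$|J_k|\le\frac12\int_0^\infty\frac{d\sigma}{(\rho^2+\sigma^2)^{(k+1)/2}}=\frac{I_{k-1}}{2\rho^k}\qquad(k\ge1).$$

As $u_n^2=u_{n-1}u_{n+1}$, either $\rho|u_{n-1}|\le|u_n|$ or $|u_{n+1}|\le\rho|u_n|$. Apply (2.12) with $k=n$ in the first case and with $k=n+1$ in the second. Using $|z|\le\rho^2$, we get
$$1\le|u_n|\,\rho^{1-n}\max\{nI_{n-2},\,(n+1)I_{n-1}\}.$$
For $n\ge22$ the square of this maximum is at most $\pi(n+1)^2/(2n-2)\le2n$. Hence $|\beta|\ge\rho^{2n-2}/(2n)$, and the lemma follows from (2.11). ∎

*Proof of Theorem 1.1.* Suppose that $W_n$ is reducible over $\mathbb Q$. Keep the notation above, and put $e=n-1-2d\ge0$.

Let $z_1,\dots,z_d$ be the conjugates of $z$. As $z+4$ is a nonzero algebraic integer, $\prod_i|z_i+4|\ge1$. The AM–GM inequality $w+4\ge5w^{1/5}$ then gives
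$$\prod_{i=1}^d(|z_i+4|+4)\ge5^d.$$
The norm of $\Lambda^2z^{2d}/\beta$ is a nonzero integer by Lemma 2.4. So Lemma 2.5 yields
$$5^e\le2n\Lambda^2.\tag{2.13}$$
We show that this fails for every $n\ge22$.

First let $n\ge129$. Rohrbach and Weis [RW] proved that for each integer $k\ge118$ there is a prime $p$ with $k<p\le14k/13$. Taking $k=\lfloor13(n-1)/14\rfloor$ and applying Lemma 2.2(ii), we get $d<(n-1)/14$. Thus $e>6(n-1)/7$.

Let $L(u)$ denote the least common multiple of the positive integers not exceeding $u$. Comparing exponents shows that $\Lambda$ divides $L((n+1)/2)L(\sqrt n)$; at the prime $2$ we use $2n+2d<3n$ and $\sqrt n\ge8$. Hanson [H] proved that $L(u)<3^u$. Hence (2.13) implies
$$5^{6(n-1)/7}<2n\cdot3^{\,n+1+2\sqrt n},$$
and so
$$0.28n<2.48+\log(2n)+2.2\sqrt n.$$
At $n=129$ the left side exceeds $36$ and the right side is less than $34$. The right side divided by $n$ is decreasing, so the inequality is false for all $n\ge129$.

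Now let $22\le n\le128$. Lemma 2.2(ii), applied to the largest prime $p<n$, gives $e\ge2p+1-n$. For $n\le37$ we also apply part (i), and part (iii) with the least prime $p\ge n+2$. This excludes
$$n=24,\ 25,\ 27,\ 29,\ 30,\ 31,\ 32,\ 33,\ 35.$$
For $n=22,23,26,28,34,36,37$ it gives $d\le2,2,1,1,2,3,2$ respectively. We arrive at the following bounds.

| $n$ | $e\ge$ | $\Lambda\le$ | $2n\Lambda^2<$ | $5^e>$ |
|---|---|---|---|---|
| 22, 23 | 17 | $110880$ | $5.7\cdot10^{11}$ | $7.6\cdot10^{11}$ |
| 26 | 23 | $7207200$ | $2.8\cdot10^{15}$ | $1.1\cdot10^{16}$ |
| 28 | 25 | $21621600$ | $2.7\cdot10^{16}$ | $2.9\cdot10^{17}$ |
| 34, 36 | 29 | $7.36\cdot10^{8}$ | $4.0\cdot10^{19}$ | $1.8\cdot10^{20}$ |
| 37–44 | 32 | $1.40\cdot10^{10}$ | $1.8\cdot10^{22}$ | $2.3\cdot10^{22}$ |
| 45–56 | 40 | $2.25\cdot10^{12}$ | $5.7\cdot10^{26}$ | $9.0\cdot10^{27}$ |
| 57–72 | 48 | $4.05\cdot10^{15}$ | $2.4\cdot10^{33}$ | $3.5\cdot10^{33}$ |
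| 73–104 | 68 | $3.72\cdot10^{22}$ | $2.9\cdot10^{47}$ | $3.3\cdot10^{47}$ |
| 105–128 | 100 | $7.81\cdot10^{29}$ | $1.6\cdot10^{62}$ | $7.8\cdot10^{69}$ |

In each row the odd part of $\Lambda$ is bounded by its value at the largest $n$. The power of $2$ in $\Lambda$ is at most $32,32,32,64,64,64,128,128,256$ in the successive rows. Every row contradicts (2.13). Hence $W_n$ is irreducible over $\mathbb Q$, and also over $\mathbb Z$ because $W_n(0)=1$.

Finally, suppose that $W_n(x(x+1))$ is reducible in $\mathbb Z[x]$ for some $n\ge2$. It has constant term $1$, and its zeros are simple because $W_n(-1/4)\ne0$. Since $W_n$ is irreducible, a zero $\xi$ has degree $n-1$. The map $x\mapsto x(x+1)$ then sends the conjugates of $\xi$ bijectively onto the zeros of $W_n$. By Gauss's lemma,
$$W_n(x(x+1))=\pm f(x)f(-1-x),$$
where $f\in\mathbb Z[x]$ is the primitive minimal polynomial of $\xi$. So the leading coefficient of $W_n$ is a square.

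By (1.2) this coefficient is $C_{n-1}^2(4n-2)/(n+1)$, where $C_k$ is the Catalan number. But
$$(2n)^2<(4n-2)(n+1)<(2n+1)^2,$$
so it is not a square. This contradiction finishes the proof. ∎

## 3. Proofs of Theorem 1.2 and Corollary 1.1

Let $c_k(n)=\binom nk\binom{n+k-1}k$ be the coefficient of $x^k$ in $F_n(x)$. For $k\ge1$ we have
$$c_k(n)=(-1)^{k-1}\frac{n^2}{k^2}\prod_{0<j<k}\Big(1-\frac{n^2}{j^2}\Big)\tag{3.1}$$
and
$$kc_k(n)=n\binom{n-1}{k-1}\binom{n+k-1}k\equiv0\pmod n.\tag{3.2}$$
From $2E_n=D_n-D_{n-1}$ we also get $E_n(x)=\sum_k\frac knc_k(n)x^k$.

**Lemma 3.1.** *Let $p$ be an odd prime and $N=np$. In $\mathbb Z_p[[x]]$ we have*
$$F_N(x)\equiv F_n(x^p)\Bigg(1-N^2\sum_{k>0,\ p\nmid k}\frac{(-x)^k}{k^2}\Bigg)\pmod{N^3/3}.$$

*Proof.* We compare coefficients. Put
$$\pi_k=\prod_{0<j<k,\ p\nmid j}\Big(1-\frac{N^2}{j^2}\Big).$$

First let $k=lp$ with $l\ge1$. By (3.1), $c_k(N)=c_l(n)\pi_k$. Let $p^a$ be the highest power of $p$ dividing $k$. Over a reduced residue system modulo $p^a$ we have $\sum j^{-2}\equiv\sum j^2\equiv0\pmod{p^a/3}$. Therefore
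$$\pi_k\equiv1-N^2\sum_{0<j<k,\ p\nmid j}\frac1{j^2}\pmod{N^4},$$
where the last sum is divisible by $lp/3$. Now (3.2) gives $c_k(N)\equiv c_l(n)\pmod{N^3/3}$.

Next let $k=lp+i$ with $0<i<p$. By (3.1) and telescoping,
$$\prod_{j=1}^l\Big(1-\frac{n^2}{j^2}\Big)=\sum_{j=0}^l(-1)^jc_j(n).$$
We have $\pi_k\equiv1\pmod{N^2}$, and $jp\,c_j(n)\equiv0\pmod N$ by (3.2). It follows that
$$c_k(N)=-\frac{N^2\pi_k}{k^2}\sum_{j=0}^l(-1)^{k-jp}c_j(n)\equiv-N^2\sum_{j=0}^lc_j(n)\frac{(-1)^{k-jp}}{(k-jp)^2}\pmod{N^3}.$$
This is the required coefficient. ∎

*Proof of Theorem 1.2.* (i) Grouping the indices by their residues modulo $p^r$ gives
$$\sum_{k>0,\ p\nmid k}\frac{(-x)^k}{k^2}\equiv\frac1{1+x^{p^r}}\sum_{0<k<p^r,\ p\nmid k}\frac{(-x)^k}{k^2}\pmod{p^r}$$
in $\mathbb Z_p[[x]]$. By Lemma 3.1,
$$(1+x^{p^r})F_N(x)\equiv(1+x^{p^r})\Phi(x)\pmod{N^3/3}.$$
Both sides are polynomials, so we may evaluate them at $x$ and at $-1-x$. At both points the first factor is a unit. Hence
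$$F_N(x)\equiv\Phi(x),\qquad E_N(x)\equiv(-1)^n\Phi(-1-x)\pmod{N^3/3}.$$
Since $(N+1)x(x+1)$ is a unit, (1.4) follows from Lemma 2.1.

(ii) By (3.1),
$$c_k(N)-(-1)^{k-1}\frac{N^2}{k^2}\in\frac{N^4}{k!^2}\,\mathbb Z\qquad(k\ge1).$$
The number $x^{k-1}/k!^2$ is integral, because $2v(k!)\le2(k-1)/(p-1)\le k-1$. Summing over $k$, we get
$$F_N(x)\equiv1-N^2\operatorname{Li}_2(-x)\pmod{N^4x},\qquad E_N(x)\equiv N\log(1+x)\pmod{N^3x}.$$
Lemma 2.1 now gives (1.5), since the division by $x$ removes only the extra factor $x$ in these moduli.

(iii) The first assertion is Lemma 2.1. The second follows by expanding the product in (3.1) for $n=p$ and $0<k<p$. ∎

*Proof of Corollary 1.1.* Let $N=np$. For a unit $x\in\mathbb Z_p$ we have $x^{kp}\equiv x^k\pmod{kp}$. So (3.2) gives $\Phi(x)\equiv F_n(x)\pmod N$, and likewise $(-1)^n\Phi(-1-x)\equiv E_n(x)\pmod N$. By (1.4),
$$A_N(x)\equiv\frac Ny\,(F_n+E_n)\big(xF_n-(x+1)E_n\big)=\frac N{2y}\,D_n(x)\big(tD_{n-1}(x)-D_n(x)\big)\pmod{N^2}.$$
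By (2.2), $tD_{n-1}(x)-D_n(x)=2(1-n)ys_{n-1}(x)$. This proves (1.7).

Now let $p>3$ and write $B=B_{p-3}$. By Z.-H. Sun [Su00] and [Su08, Theorem 4.1], the following hold modulo $p^2$:
$$\sum_{k=1}^{p-1}\frac1{k^2}\equiv\frac23pB,\qquad\sum_{k=1}^{(p-1)/2}\frac1{k^2}\equiv\frac73pB,\qquad\sum_{k=1}^{p-1}\frac{2^k}{k^2}\equiv-q^2+p\Big(\frac23q^3+\frac76B\Big).$$
Hence $\sum_{k=1}^{p-1}(-1)^k/k^2\equiv pB/2\pmod{p^2}$. Also, (3.1) gives $\binom{2p-1}p\equiv1-\frac23p^3B\pmod{p^4}$.

Write $F_p(1)=2+a$ and $E_p(1)=1+c$. By (1.6),
$$a\equiv-\frac76p^3B,\qquad c\equiv2pq-p^2q^2+p^3\Big(\frac23q^3-\frac16B\Big)\pmod{p^4}.$$
Lemma 2.1 then gives
$$\begin{aligned}\frac{2(p+1)}pA_p(1)&\equiv4p+3a-6c-8pc-2(2p+1)c^2\\&\equiv4p(1-3q)-2p^2(8q+q^2)+p^3\Big(4q^3-8q^2-\frac52B\Big)\pmod{p^4}.\end{aligned}$$
Multiplying by $p/(2p+2)$, we obtain (1.8). ∎

## 4. An application to central trinomial coefficients and Motzkin numbers

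For $b,c\in\mathbb Z$, the generalized central trinomial coefficients and Motzkin numbers are
$$T_k(b,c)=\sum_j\binom k{2j}\binom{2j}jb^{k-2j}c^j,\qquad M_k(b,c)=\sum_j\binom k{2j}C_jb^{k-2j}c^j.$$
If $b^2\ne4c$, then [S18, Lemma 3.1] gives
$$\sum_{k=0}^{N-1}\frac{T_k(b,c)M_k(b,c)}{(b^2-4c)^k}=A_N(x)\quad\text{with}\quad x=\frac12\Big(\frac b{\sqrt{b^2-4c}}-1\Big).\tag{4.1}$$
Here $x(x+1)=c/(b^2-4c)$. So Theorem 1.2(i) evaluates this sum modulo $N^4/3$ whenever $p\mid N$ and $p\nmid2c(b^2-4c)$.

The following congruence was conjectured by Sun [S14, Conjecture 5.6]. He proved it modulo $p^3$ in [S18, (3.15)].

**Theorem 4.1.** *For any prime $p>3$ with $p\equiv2\pmod3$, we have*
$$\sum_{k=0}^{p-1}\frac{T_k(3,3)M_k(3,3)}{(-3)^k}\equiv p^3-p^2-3p\pmod{p^4}.$$

*Proof.* By (4.1) the sum equals $A_p(\omega)$, where $\omega$ is a primitive cube root of unity. Note that $\omega^p=\bar\omega=-1-\omega$ and $\omega(\omega+1)=-1$.

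Put $\ell(x)=\sum_{k=1}^{p-1}(-x)^k/k^2$. Replacing $k$ by $p-k$ shows that $\ell(\bar\omega)\equiv-\omega\,\ell(\omega)\pmod p$. For $N=p$ we have $\Phi(x)=1+x^p-p^2\ell(x)$. With $\varepsilon=p^2\bar\omega\,\ell(\omega)$, we therefore get
$$U:=\Phi(\omega)=-\omega(1+\varepsilon),\qquad V:=-\Phi(\bar\omega)\equiv\bar\omega(1-\varepsilon)\pmod{p^3}.$$
Hence $\omega U^2-(\omega+1)V^2\equiv2$ and $UV\equiv-1\pmod{p^3}$. By Theorem 1.2(i),
$$A_p(\omega)\equiv-\frac{p(4p+3)}{p+1}\equiv p^3-p^2-3p\pmod{p^4}.$$
This proves the theorem. ∎

## 5. Two related problems

The results above leave the following questions open.

**Problem 5.1.** Determine the Galois group of $W_n(y)$ over $\mathbb Q$ for every $n\ge2$.

**Problem 5.2.** Theorem 1.2(iii) gives every order only for $N=p$. Extend Lemma 3.1 to all powers of $N$, with coefficients expressed by $p$-adic multiple polylogarithms.
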